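# The exact order of sparse Kahane–Salem–Zygmund forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K(n,N)$ be the least norm of an $m$-linear form on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$ with at least $N$ nonzero coefficients, all of modulus one. For $p_j\ge2$, Barbosa, Núñez-Alarcón, Raposo and Santos determined $K$ up to a factor $n^{o(1)}$. We determine it up to a constant factor, uniformly in $N$. We also find the growth exponent for every $\mathbf p\in[1,\infty]^m$. Our bounds match up to constants outside a null set of exponents, and up to one logarithm on that set. As applications, we obtain the exact order of the polynomial coefficient constants and settle the open range of the weighted Hardy–Littlewood problem.

## 1. Introduction

Fix $m\ge2$ and $\mathbf p\in[1,\infty]^m$. Scalars are real or complex. Implied constants depend only on $m$ and $\mathbf p$. A *unimodular form* with support $\Lambda\subset[n]^m$ is
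$$T(x_1,\dots,x_m)=\sum_{e\in\Lambda}\varepsilon_e\,x_1(e_1)\cdots x_m(e_m),\qquad |\varepsilon_e|=1 .$$
The points of $\Lambda$ are its *entries*. It is a *sign form* if every $\varepsilon_e=\pm1$. For $1\le N\le n^m$, let $K(n,N)$ be the least norm on $\prod_j\ell_{p_j}^n$ of a unimodular form with at least $N$ entries.

### Previous results

The case $N=n^m$ is the Kahane–Salem–Zygmund inequality and its anisotropic versions; see [10]. For sparse supports, the best general result I know is Theorem A of Barbosa, Núñez-Alarcón, Raposo and Santos [1]. If all $p_j\ge2$ and $1\le d\le m$, it gives an explicit $\alpha$ such that
$$C^{-1}n^{\alpha}\le K(n,n^d)\le C_\eta\, n^{\alpha+\eta}\qquad\text{for every }\eta>0 .$$
It allows $\eta=0$ when $\sum_j1/p_j\le1/2$ or $d=m$. This work builds on [2], which solved Bayart's problem [3] of locating the threshold for subpolynomial growth when all exponents are equal. Earlier, Steiner systems gave about $n^{m-1}$ entries with Euclidean norm $O(\log^{3/2}n)$ [4].

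For the Euclidean norm, sharp estimates for sparse random tensors were recently obtained by Lucca–Pesenti [6], Zhou–Zhu [7], Lin–Lu [8] and Dai–Wang [9]. I claim no novelty for $p_1=\dots=p_m=2$.

### New results

Put
$$\theta_j=1/p_j,\qquad \sigma_I=\sum_{j\in I}\theta_j,\qquad N_I=N\,n^{|I|-m},$$
$$H=\{j:p_j\ge2\},\qquad L=[m]\setminus H,\qquad h=|H|,\qquad D=N_H .$$
If $L\neq\varnothing$, put $\theta_*=1/p_*=\min_{j\in L}\theta_j$ and $c=(1-\theta_*-\sigma_H)_+$. If $L=\varnothing$, put $c=0$.

**Theorem 1.** Let $n\ge2$ and $1\le N\le n^m$.

(a) If $\sigma_H\ge\frac12$, then
$$K(n,N)\asymp\max\Big\{1,\ D^{1/2}n^{1/2-\sigma_H},\ \max_{I\subset[m]:\ 1/2\le\sigma_I<1}N_I^{\,1-\sigma_I}\Big\}.$$
It suffices to use the inclusion-maximal sets $I$ with $\sigma_I<1$.

(b) If $\sigma_H<\frac12$ and $D\le1$, then $K(n,N)\asymp\max\{1,nD\}^{c}$.

(c) If $\sigma_H<\frac12$, $D>1$ and $c=0$, then $K(n,N)\asymp D^{(h+1-2\sigma_H)/(2h)}$.

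When all $p_j\ge2$, we have $D=N$ and $c=0$. Thus **Theorem 1 removes the factor $n^\eta$ from [1, Theorem A] in its entire range**. It also gives $K\asymp\max\{1,N/n^{m-1}\}^{1-1/p}$ when all exponents equal $p<2$. In particular, the threshold $p=\min\{m-\lceil d\rceil+1,\,2m/(d+1)\}$ of [2] is attained by forms of bounded norm.

The remaining case is $c>0$, $D>1$. It requires exponents on both sides of $2$, and the formula is of a different kind. For $0\le\lambda\le1$ define
$$\kappa(\lambda)=\min_{\varnothing\ne S\subset H}\frac1{|S|}\Big(\frac12-\sigma_S-\frac{\lambda c}{2(c+\sigma_S)}\Big),\qquad 
\Psi(n,D)=\max_{0\le\lambda\le1}n^{\lambda c}D^{1/2+\kappa(\lambda)} .$$
Call $\mathbf p$ *generic* if all $p_j$ are finite, at most two sets attain $\kappa(\lambda)$ for each $0<\lambda<1$, and only one set attains $\kappa(1)$.

**Theorem 2.** If $c>0$ and $D>1$, then
$$\frac{\Psi(n,D)}{\log(2D)}\lesssim K(n,N)\lesssim\Psi(n,D).$$
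Moreover, $K(n,N)\asymp\Psi(n,D)$ if $\mathbf p$ is generic, or if the exponents $p_j$, $j\in H$, are all equal. Almost every $\mathbf p$ in this range is generic.

In particular, the order is determined for all bilinear forms. For example, if $p<2<q$, $1/p+1/q<1$ and $1\le D\le n$, then on $\ell_p^n\times\ell_q^n$
$$K(n,nD)\asymp\max\Big\{D^{1-1/q},\ n^{1-1/p-1/q}\,D^{\frac12-\frac1q+\frac{p'}{2q}}\Big\}.$$
I do not determine whether the logarithm is needed for the exceptional exponents in Theorem 2.

For the applications, let $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ be a polynomial on $\mathbb C^n$, and let $\|P\|_p$ be its supremum norm on the unit ball of $\ell_p^n$. Let $\mathfrak A^m_{p,q}(n)$ be the best constant in $\|(a_\alpha)\|_q\le \mathfrak A^m_{p,q}(n)\|P\|_p$.

**Theorem 3.** Let $2\le p\le m$, $2\le q\le\infty$, $k=\lceil p\rceil-1$ and $x_0=1-k/p$. Let $\beta$ be the largest convex function on $[0,\frac12]$ whose graph lies on or below the points
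$$(0,0),\qquad (x_0,(m-k)x_0),\qquad (\tfrac12,\tfrac mp-\tfrac12).\tag{1}$$

(i) We have $\mathfrak A^m_{p,q}(n)\asymp n^{\beta(1/q)}$.

(ii) The inequality $\|(a_\alpha u^\alpha)\|_q\le C\|u\|_t^m\|P\|_p$ holds for all $n,P,u$, with $C$ independent of $n$, if and only if $1/t\ge\beta(1/q)/m$.

Part (i) removes the $n^{o(1)}$ from [1, Theorem C]. Part (ii) settles the range left open in [1, Section 7].

### Sources of ideas

Section 4 uses the light–heavy splitting of Kahn and Szemerédi [11] and degree trimming as in Feige–Ofek [12]. Union bounds over whole weight profiles, rather than single boxes, appear for the Euclidean norm in [7, 8]. To handle general exponents we use an induction that removes one variable at a time by Hölder's inequality.

The tree construction of Section 6 iterates a Bennett–Goodman–Newman type estimate [13] for random sign matrices. Sparse random matrices with exponents on both sides of $2$ are used for a different problem in [14].

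## 2. Standard tools

We estimate sign forms over $\mathbb R$, since complexification costs a factor of at most $2^m$. We use multilinear Riesz–Thorin interpolation and the following results.

**(T1) Mixed Littlewood inequality** [15]. A $k$-linear form $T$ on $\ell_\infty$ spaces, with coefficients $b_e$, satisfies $\sum_i(\sum_{e_j=i}|b_e|^2)^{1/2}\le C_k\|T\|$ for every $j$.

**(T2) Kahane–Salem–Zygmund** (see [10]). There is a sign form with support $[s]^k$ and norm at most $C_k\sqrt s$ on $(\ell_2^s)^k$. We pass to other exponents by $\|x\|_2\le s^{(1/2-1/p)_+}\|x\|_p$.

**(T3) Talagrand's inequality** [16]. A convex $1$-Lipschitz function $F$ of independent random signs satisfies $\mathbb P(|F-\mathbb EF|>u)\le C\exp(-u^2/C)$. For nonnegative such functions, it follows that
$$\|F\|_{L^r}\le\mathbb EF+C_r,\qquad \mathbb E\max_{i\le M}F_i\le\max_i\mathbb EF_i+C\sqrt{\log 2M}.$$

**(T4) Lovász extension** [17]. If $\varphi$ is a submodular function on the subsets of $H$ with $\varphi(\varnothing)=0$, then $s\mapsto\int_0^\infty\varphi(\{j:s_j>y\})\,dy$ is convex on $\mathbb R_+^H$.

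**(T5) Hoffman's bound** [18]. If $O=\{s:Ms\le b\}$ is nonempty, then $\operatorname{dist}(s,O)\le C_M\|(Ms-b)_+\|$, where $C_M$ depends only on the matrix $M$.

**(T6) Hardy–Littlewood inequality** [19]. If $k<p\le2k$, the coefficients of a $k$-linear form $T$ on $\ell_p^n$ have $\ell_{p/(p-k)}$ norm at most $C_{k,p}\|T\|$.

## 3. Lower bounds in Theorem 1

Let $T$ be unimodular and let $\Gamma$ be any subset of its support. For $e\in\Gamma$, let $d_j(e)=|\{e'\in\Gamma:e'_j=e_j\}|$. Multiply the variables of $T$ coordinatewise by nonnegative vectors $x_l$ and apply (T1). Discarding the entries outside $\Gamma$ and applying Cauchy–Schwarz gives
$$\sum_{e\in\Gamma}d_j(e)^{-1/2}\prod_lx_l(e_l)\lesssim\|T\|\prod_l\|x_l\|_{p_l}.\tag{2}$$

**Lemma 4.** Let $T$ be a unimodular $k$-linear form in dimension $n$ with $M\ge1$ entries. Let $\sigma$ be the sum of its reciprocal exponents.

- If $\sigma\ge\frac12$, then $\|T\|\gtrsim\max\{M^{1-\sigma},M^{1/2}n^{1/2-\sigma}\}$.
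- If $\sigma\le\frac12$, then $\|T\|\gtrsim M^{(k+1-2\sigma)/(2k)}$.

These bounds are known consequences of the Hardy–Littlewood inequalities. Here is a short direct proof.

*Proof.* Take $\Gamma$ to be the whole support, and take $x_l(e_l)=(d_l(e)/M)^{\theta_l}$, with $x_l=0$ on unused indices. Put $d(e)=\min_jd_j(e)$. Summing (2) over $j$ gives
$$\|T\|\gtrsim M^{-\sigma}\sum_ed(e)^{\sigma-1/2}.$$
Always $d(e)\ge1$, and at least half the entries have $d(e)\ge M/(2kn)$. This proves the first claim. Also $\sum_ed(e)^k\le\sum_e\prod_ld_l(e)\le M^k$. Hence at least half the entries have $d(e)^k\le2M^{k-1}$, which proves the second. ∎

An *$I$-section* is obtained by fixing all indices outside $I$. Taking a section does not increase the norm. If $T$ has at least $N$ entries, then some $I$-section has at least $N_I$ entries.

The lower bounds in Theorem 1 now follow from $\|T\|\ge1$ and Lemma 4 applied to sections. In (a), use $H$ and the listed sets $I$. In (c), use $H$. In (b) with $c>0$, use $I=H\cup\{j_*\}$, where $\theta_{j_*}=\theta_*$. Then $N_I=nD$ and $\sigma_I=1-c>\frac12$.

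## 4. Random supports without logarithmic loss

Let $\mathcal M$ be the family of inclusion-maximal sets $J\subset[m]$ with $\sigma_J<1$. Put
$$B=\max\Big\{1,\ D^{1/2}n^{1/2-\sigma_H},\ \max_{J\in\mathcal M}N_J^{1-\sigma_J}\Big\}.$$

**Proposition 5.** For every $\mathbf p\in[1,\infty]^m$ and $1\le N\le n^m$, there is $\Lambda\subset[n]^m$ with $|\Lambda|\ge N$ such that:

- every $J$-section of $\Lambda$ has $\lesssim\max\{1,N_J\}$ points;
- every subset of $\Lambda$ is the support of a sign form of norm $\lesssim B$.

This completes the proof of Theorem 1(a). Indeed, let $\sigma_H\ge\frac12$ and $J\in\mathcal M$. Either $J\supset H$, or some $k\in H\setminus J$ has $\sigma_J\ge1-\theta_k$. In both cases $\sigma_J\ge\frac12$.

*Proof.* Put $\rho=\min\{1,64N/n^m\}$ and $\bar\theta_j=\min\{\theta_j,\frac12\}$. Then $\rho n^{|J|}\asymp N_J$, and
$$\sqrt{\rho n}\prod_{j=1}^mn^{1/2-\bar\theta_j}\lesssim B.\tag{3}$$
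Choose $0<\delta\le1$, depending only on $\mathbf p$, such that for all $J$ and $k$
$$\theta_k<1-\sigma_J\quad\Longrightarrow\quad(1+\delta)\theta_k<1-\sigma_J.\tag{4}$$
Let $\Lambda_0$ contain each point of $[n]^m$ independently with probability $\rho$.

### Step 1: choosing the support

A *$t$-weight* is a function $a:[n]\to\{0,1,2,\dots\}$ with exactly $t$ nonzero values and $\sum_ia(i)\le2n$. There are $\binom nt\binom{2n}t\le(6n/t)^{2t}$ of them. A *test set of order $t$* is a set
$$Z=\Big\{e\in[n]^m:\ e_Q=u,\quad a_k(e_k)\ge1\ \ (k\in A),\quad \prod_{k\in A'}a_k(e_k)\ge y\Big\}.$$
Here $Q,A\subset[m]$ are disjoint, $A'\subset A$, $u\in[n]^Q$, $y\in\mathbb R$, and the $a_k$ are $t$-weights.

The product is an integer between $1$ and $(2n)^m$, so at most $(2n)^m+1$ values of $y$ matter. Since $(6n/t)^t\ge6n$ for $t\in[n]$, there are at most $(6n/t)^{4mt}$ test sets of order $t$.

Call such a set *small* if $\rho|Z|\le2^mt(t/n)^\delta$. For a small $Z$ and an integer $C_1\ge18\cdot2^m$,
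$$\mathbb P(|\Lambda_0\cap Z|\ge C_1t)\le\Big(\frac{3\rho|Z|}{C_1t}\Big)^{C_1t}\le\Big(\frac t{6n}\Big)^{\delta C_1t}.$$
Take $\delta C_1\ge4m+1$. Then, with probability at least $1-\sum_{t\ge1}6^{-t}=4/5$,
$$|\Lambda_0\cap Z|<C_1t\quad\text{for every }t\in[n]\text{ and every small test set }Z\text{ of order }t.\tag{5}$$

Next, let $\mathcal N$ be a product of $\frac1{2m}$-nets of the real unit balls of the $\ell_{p_j}^n$, with $|\mathcal N|\le(1+4m)^{mn}$. Every real form satisfies $\|T\|\le2\max_{x\in\mathcal N}|T(x)|$.

Write $x_e=\prod_jx_j(e_j)$. By (3), $\rho\sum_{e\in[n]^m}x_e^2\lesssim B^2/n$ for $x\in\mathcal N$. Hence the sum in (6) below has independent terms in $[0,1]$ and mean $\lesssim n$. By Chernoff's bound, if $C_2$ is large, then with probability at least $4/5$
$$\sum_{e\in\Lambda_0}\min\{1,(nx_e/B)^2\}\le C_2n\qquad\text{for all }x\in\mathcal N.\tag{6}$$

Finally, delete every point that, for some $J$, lies in a $J$-section of $\Lambda_0$ with more than $C_3\max\{1,\rho n^{|J|}\}$ points. Call the remaining set $\Lambda$.

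If $\rho=1$, nothing is deleted. Otherwise, $|\Lambda_0|\ge32N$ with probability at least $15/16$, by Chebyshev's inequality. Given $e\in\Lambda_0$, its $J$-section has expected size at most $1+\rho n^{|J|}$. So $e$ is deleted with conditional probability at most $2^{m+1}/C_3$. With $C_3=2^{m+7}$, the expected number of deleted points is at most $N$. With probability at least $30/31$, at most $31N$ points are deleted.

The failure probabilities sum to less than one. Fix an outcome with $|\Lambda|\ge N$ for which (5) and (6) hold. The bound on sections holds by construction.

### Step 2: any $n$ entries contribute $O(B)$

We claim that
$$\sum_{e\in F}|x_e|\lesssim B\qquad\text{whenever }F\subset\Lambda,\ |F|\le n,\ \|x_j\|_{p_j}\le1.\tag{7}$$

Call a pair of disjoint sets $J,Q\subset[m]$ *admissible* if $\sigma_J<1$ and $\sigma_J+\theta_k\ge1$ for all $k\in Q$. For such a pair, put $A=[m]\setminus(J\cup Q)$, $r=1/(1-\sigma_J)$, and
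$$\Phi(J,Q)=\sup\Big(\sum_{e\in F}\prod_{k\in A}x_k(e_k)^r\Big)^{1/r}.$$
The supremum is over nonnegative $x_k$ with $\|x_k\|_{p_k}\le1$, and over sets $F\subset\Lambda$ with $|F|\le n$ on which $e_Q$ has a constant value $u$.

We prove $\Phi(J,Q)\lesssim B$ by induction on $|A|$. The case $J=Q=\varnothing$ is (7).

If $A=\varnothing$, then $J\in\mathcal M$ and $F$ lies in a $J$-section. Hence $|F|^{1/r}\lesssim B$.

If some $k\in A$ has $\sigma_J+\theta_k\ge1$, then $p_k\le r$, so $\sum_ix_k(i)^r\le1$. Splitting $F$ according to $e_k$ gives $\Phi(J,Q)\le\Phi(J,Q\cup\{k\})\lesssim B$.

Now suppose $\sigma_J+\theta_k<1$ for all $k\in A$. Fix $F$ and the vectors $x_k$. Suppose that $F'\subset F$ and $j\in A$ satisfy
$$\big\|(x_j(e_j))_{e\in F'}\big\|_{p_j}\lesssim1.\tag{8}$$
Since $1/r=\theta_j+(1-\sigma_{J\cup\{j\}})$, Hölder's inequality bounds the contribution of $F'$ by a constant times $\Phi(J\cup\{j\},Q)$. By induction, this is $\lesssim B$.

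Put $d=\rho n^{m-|Q|-1}$. If $d\le1$, then for any $j\in A$ each value of $e_j$ occurs at most $C_3$ times in $F$. So (8) holds for $F'=F$, and we are done. Assume from now on that $d>1$.

For $k\in A$, put $a_k(i)=\lfloor nx_k(i)^{p_k}\rfloor+1$, with $a_k\equiv1$ if $p_k=\infty$. Let $R_k(i)\in[n]$ be the rank of $i$ in a nonincreasing ordering of $x_k$. Then
$$\sum_ia_k(i)\le2n,\qquad x_k(i)\le(a_k(i)/n)^{\theta_k},\qquad 1\le a_k(i)\le2n/R_k(i).$$
Restricting $a_k$ to the first $t$ ranks gives a $t$-weight. The test sets below use these weights.

Let $R(e)=\max_{k\in A}R_k(e_k)$, and let $j(e)$ be an index attaining the maximum. For $j\in A$, define
$$F_j=\Big\{e\in F:\ j(e)=j,\ \ \prod_{k\in A\setminus\{j\}}a_k(e_k)\ge d\,(n/R(e))^\delta\Big\}.$$
Let $F_0$ be the rest of $F$.

*The sets $F_j$.* The points of $F_j$ with $R_j(e_j)\le t$ lie in the test set $Z$ of order $t$ with $A'=A\setminus\{j\}$ and $y=d(n/t)^\delta$. By Markov's inequality,
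$$\rho|Z|\le\rho\,n^{|J|}\,t\,(2n)^{|A|-1}/y\le2^mt(t/n)^\delta .$$
By (5), there are fewer than $C_1t$ such points, for every $t\in[n]$. Summation by parts gives $\sum_{e\in F_j}x_j(e_j)^{p_j}\le C_1$ when $p_j<\infty$. Thus $F_j$ satisfies (8), which is trivial when $p_j=\infty$.

*The set $F_0$.* Put $a(e)=\prod_{k\in A}a_k(e_k)$. On $F_0$ we have $a(e)<2d(n/R(e))^{1+\delta}$.

Let $t\in[n]$ and $y=2d(n/t)^{1+\delta}$. A point of $F_0$ with $a(e)\ge y$ has $R(e)<t$. It therefore lies in the test set $Z$ of order $t$ with $A'=A$ and this $y$. Again,
$$\rho|Z|\le\rho\,n^{|J|}(2n)^{|A|}/y\le2^mt(t/n)^\delta .$$
So there are fewer than $C_1t$ such points, and none if $t=1$. Taking $t=\max\{1,\lfloor i/C_1\rfloor\}$ shows that the $i$-th largest value of $a(e)$ on $F_0$ is $\lesssim d(n/i)^{1+\delta}$.

Let $b=\max_{k\in A}\bar\theta_k\le\frac12$ and $\bar\sigma=\sum_{k\in A}\bar\theta_k$. Since $1\le a_k\le2n$,
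$$\prod_{k\in A}x_k(e_k)\lesssim n^{-\bar\sigma}a(e)^b .$$
By (4), $(1+\delta)br<1$. As $|F_0|\le n$ and $d>1$, the contribution of $F_0$ is at most a constant times
$$n^{-\bar\sigma}d^{\,b}\Big(\sum_{i\le n}(n/i)^{(1+\delta)br}\Big)^{1/r}
\lesssim n^{1-\sigma_J-\bar\sigma}d^{1/2}
\le\sqrt{\rho n}\prod_{k\in J\cup A}n^{1/2-\bar\theta_k}.$$
This is $\lesssim B$ by (3). The induction is complete, and (7) follows.

### Step 3: choosing signs

Put independent random signs on a given subset of $\Lambda$, and fix $x\in\mathcal N$. By (6), at most $C_2n$ entries have $|x_e|\ge B/n$. By (7), they contribute $O(B)$ whatever the signs.

By (6) again, the other entries satisfy $\sum x_e^2\le C_2B^2/n$. By Hoeffding's inequality, their signed sum exceeds $C_4B$ in modulus with probability at most $2\exp(-C_4^2n/(2C_2))$. For large $C_4$, a union bound over $\mathcal N$ finishes the proof. ∎

## 5. Upper bounds when $\sigma_H<1/2$

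If $L=\varnothing$, apply (T2) to a box of side $\lceil N^{1/m}\rceil$, as in [1]. Now assume $L\ne\varnothing$.

For $0<D\le n^h$, let $U(D)$ be the claimed upper bound in Theorem 1(b), Theorem 1(c) or Theorem 2, whichever applies. We have $0\le\kappa\le\frac12$ (see §6.1) and $\Psi(n,1)=n^c$. Hence $U$ is nondecreasing and $U(D)/D$ is nonincreasing.

**Lemma 6.** For $0<D\le n^h$, there is a sign form $T_1$ on $\ell_{p_*}^n\times\prod_{j\in H}\ell_{p_j}^n$ with $\gtrsim nD$ entries and norm $\lesssim U(D)$.

*Proof.* It suffices to construct a form whose dimensions are all $O(n)$. Restricting each variable to at most $n$ random coordinates then keeps a constant fraction of the entries on average, and does not increase the norm.

If $D\le1$, take the diagonal form with $\lceil nD\rceil$ entries. Its norm is $\lceil nD\rceil^c$.

If $D>1$ and $c=0$, put $s=\lceil D^{1/h}\rceil\le n$. Take the direct sum of $\lceil n/s\rceil$ copies of the form (T2) on $[s]^{h+1}$. Since $\theta_*+\sigma_H\ge1$, Hölder's inequality bounds its norm by that of one copy. This is $\lesssim s^{(h+1)/2-\sigma_H}\asymp U(D)$.

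The case $D>1$, $c>0$ is proved in §6.2. ∎

We now replace the first variable of $T_1$ by $k=|L|$ variables. Apply Proposition 5 with $k+1$ variables, all exponents equal to $2$, and $N=n^k$. Here $B=1$, and all one-dimensional sections have bounded size.

Keep one point from each nonempty section in the last direction. This gives a set $E\subset[n]^k$ with $|E|\gtrsim n^k$, a map $\pi:E\to[n]$, and signs such that
$$V(x_1,\dots,x_k)(i)=\sum_{e\in E:\ \pi(e)=i}\varepsilon_e\,x_1(e_1)\cdots x_k(e_k)$$
has norm $O(1)$ from $(\ell_2^n)^k$ to $\ell_2^n$. The map $V$ has norm at most $1$ from $(\ell_1^n)^k$ to $\ell_1^n$. By interpolation, and since $p_j\le p_*<2$ on $L$, it has norm $O(1)$ from $\prod_{j\in L}\ell_{p_j}^n$ to $\ell_{p_*}^n$.

Permute the output coordinates of $V$ at random, and substitute the result into the first variable of $T_1$. Each $e\in E$ feeds exactly one coordinate, so we obtain a sign form. Its norm is $\lesssim U(D)$. Its expected number of entries is $\gtrsim(|E|/n)\,nD\gtrsim n^kD=N$.

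Thus, for a constant $C_0$ and every $N\le n^m$, there is a sign form with at least $N/C_0$ entries and norm $\lesssim U(D)$. If $C_0N\le n^m$, apply this to $C_0N$.

Otherwise $D\asymp n^h$, and we use the form (T2) on $[n]^m$. If $h\ge1$, its norm is $\lesssim n^{(h+1)/2-\sigma_H}\le U(n^h)$; when $c>0$, take $\lambda=0$ in $\Psi$. If $h=0$, interpolation between $\ell_1$ and $\ell_2$ bounds its norm by $O(n^{1-\theta_*})=O(U(1))$.

This proves Theorem 1. It also reduces the upper bound of Theorem 2 to the last case of Lemma 6.

## 6. Proof of Theorem 2

Label the variables of $H$ by $1,\dots,h$. Give the label $0$ to a variable with exponent $p_*$. Put $\gamma=1-\theta_*=c+\sigma_H<\frac12$.

### 6.1 A convex program

In this subsection $n,D\ge1$ are arbitrary. For $S\subset H$, define
$$\varphi_0(S)=\tfrac12\mathbf 1_{S\ne\varnothing}-\sigma_S,\qquad 
\varphi_1(S)=\frac{\sigma_S}{2(c+\sigma_S)}-\sigma_S,\qquad 
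\varphi_\lambda=(1-\lambda)\varphi_0+\lambda\varphi_1 .$$
These functions take values in $[0,\frac12]$. They are submodular; for $\varphi_1$, this holds because it is a concave function of $\sigma_S$. Moreover, $\kappa(\lambda)=\min_{S\neq\varnothing}\varphi_\lambda(S)/|S|$, and $\kappa(0)$ is attained only by $S=H$.

For $s\in\mathbb R_+^h$, put
$$f_\lambda(s)=\lambda c\log n+\int_0^\infty\varphi_\lambda(\{j:s_j>y\})\,dy,\qquad f=\max\{f_0,f_1\}=\max_\lambda f_\lambda .$$
By (T4), these functions are convex. They are piecewise affine, and their linear parts do not depend on $n$ or $D$. We have
$$f_\lambda(s)\ge\lambda c\log n+\kappa(\lambda)\sum_js_j,\tag{9}$$
with equality exactly when every nonempty level set $\{j:s_j>y\}$, $y\ge0$, attains $\kappa(\lambda)$.

Let $\Pi=\{s\in\mathbb R_+^h:\sum_js_j\ge\log D\}$. Apply the minimax theorem on the simplex $\sum_js_j=\log D$, and use (9). This gives
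$$\Psi(n,D)=\sqrt D\,\exp\big(\min_\Pi f\big),\tag{10}$$
and the minimum is attained on that simplex.

Given $s$, relabel $H$ so that $s_1\ge\dots\ge s_h$. Put $s_{h+1}=0$, $g_0=c$, and
$$g_j=c+\theta_1+\dots+\theta_j,\qquad w_j=\frac{s_j-s_{j+1}}{2g_j},$$
$$\tau_1=\Big(\log n-\sum_jw_j\Big)_+,\qquad \tau_{j+1}=\min\{\log n,\ \tau_j+w_j\}.$$
Then $\tau_{h+1}=\log n$. Evaluating the integrals gives
$$f_1(s)=f_0(s)+c\Big(\log n-\sum_jw_j\Big),\qquad f(s)=\frac{s_1}2-\sum_j\theta_js_j+c\tau_1.\tag{11}$$

### 6.2 The tree construction

We prove the last case of Lemma 6. Let $1<D\le n^h$, and let $s$ minimize $f$ on the simplex $\sum_js_j=\log D$. We first check that
$$s_j+\tau_j\le\log n\qquad(1\le j\le h).\tag{12}$$
If $\sum_jw_j\le\log n$, then $\log n-\tau_j=\sum_{l\ge j}w_l\ge s_j$, because $2g_l<1$. Otherwise $f=f_0$ near $s$, so $s$ minimizes the convex function $f_0$ on the simplex. Equality in (9) then gives $s_j=(\log D)/h\le\log n$ for all $j$, and hence $\tau_1=\dots=\tau_h=0$. This proves (12).

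Build a forest with $\lceil\exp\tau_1\rceil$ nodes at level $1$. Each node at level $j\le h$ has $b_j=\lceil\exp(\tau_{j+1}-\tau_j)\rceil$ children. Level $j$ then has $\asymp\exp\tau_j$ nodes, so there are $\asymp n$ leaves at level $h+1$.

Give each node at level $j\le h$ its own block of $k_j=\lceil\exp s_j\rceil$ coordinates in variable $j$. For each leaf $i$, let $T_i$ be an $h$-linear form with independent random signs, supported on the product of the blocks of its ancestors. Put
$$T(x_0,x_1,\dots,x_h)=\sum_{\text{leaves }i}x_0(i)\,T_i(x_1,\dots,x_h).$$
This form has at least $nD$ entries. By (12), all its dimensions are $O(n)$.

Let $v$ be a node at level $j$, and let $z_1,\dots,z_{j-1}$ be vectors on the blocks of its strict ancestors. Define $Y_i=|T_i(z_1,\dots,z_h)|$ at a leaf $i$, and otherwise
$$Y_v(z_1,\dots,z_{j-1})=\sup_{\|z_j\|_2\le1}\Big\|\big(Y_w(z_1,\dots,z_j)\big)_{w\text{ child of }v}\Big\|_{1/g_j},$$
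where $z_j$ is supported on the block of $v$.

Both $Y_v$ and the norm inside the supremum are seminorms in each $z_l$, and also in the vector of coefficients. Suppose all $\|z_l\|_2\le1$. Since $1/g_j\ge2$, induction shows that both are bounded by the Euclidean norm of the coefficients below $v$. So (T3) applies to them.

We claim that, for fixed $z_l$ with $\|z_l\|_2\le1$,
$$\mathbb EY_v\lesssim\exp(s_j/2).\tag{13}$$
At a leaf, the expectation is at most $1$. Assume (13) at level $j+1$, and fix $z_j$. By Jensen's inequality and (T3),
$$\mathbb E\|(Y_w)_w\|_{1/g_j}\le b_j^{g_j}\max_w\|Y_w\|_{L^{1/g_j}}\lesssim\exp(g_jw_j+s_{j+1}/2)=\exp(s_j/2).$$
The supremum over $z_j$ is at most twice the maximum over a $\frac12$-net with at most $5^{k_j}$ points. By (T3), taking this maximum adds $O(\sqrt{k_j})=O(\exp(s_j/2))$ to the expectation. This proves (13).

By the same moment estimate,
$$\mathbb E\big\|(Y_v)_{v\text{ at level }1}\big\|_{1/c}\lesssim\exp(c\tau_1+s_1/2).\tag{14}$$

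Now let $\|x_j\|_{p_j}\le1$ for all $j$. On the block of a level-$j$ node $v$, write $x_j=\alpha_vz_v$ with $\alpha_v\ge0$ and $\|z_v\|_2=1$. Then
$$\|(\alpha_v)_{\text{level }j}\|_{p_j}\le k_j^{1/2-\theta_j}.$$
For any node $v$, evaluate $Y_v$ at the vectors $z_u$ of its strict ancestors $u$, and multiply by the product of their $\alpha_u$. Call the result $W_v$. At a leaf, $W_i=|T_i(x_1,\dots,x_h)|$.

By the definition of $Y_v$, and Hölder's inequality with $g_j=g_{j-1}+\theta_j$,
$$\|(W_w)_{\text{level }j+1}\|_{1/g_j}\le\|(\alpha_vW_v)_{\text{level }j}\|_{1/g_j}\le k_j^{1/2-\theta_j}\|(W_v)_{\text{level }j}\|_{1/g_{j-1}} .$$
The exponent $1/g_h$ is conjugate to $p_*$. Iterating, and then using (14), (11) and (10), we obtain
$$\mathbb E\|T\|\lesssim\exp(c\tau_1+s_1/2)\prod_jk_j^{1/2-\theta_j}\asymp\sqrt D\exp f(s)=\Psi(n,D).$$
This proves Lemma 6 and the upper bound in Theorem 2.

### 6.3 Uniqueness of the minimizer

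**Lemma 7.** If $\mathbf p$ is generic, then $f$ has a unique minimizer on $\Pi$, for all $n,D\ge1$.

*Proof.* Let $\lambda$ attain the maximum defining $\Psi$, and let $s$ be a minimizer. Since all $\theta_j>0$, we have $\kappa(\lambda)>0$. By (9) and (10), $f(s)=f_\lambda(s)$, $\sum_js_j=\log D$, and equality holds in (9).

Let $\mu_S$ be the length of the set of $y\ge0$ for which $\{j:s_j>y\}=S$. Then $s=\sum_S\mu_S\mathbf 1_S$, where only sets attaining $\kappa(\lambda)$ occur. If there is just one such set, $s$ is determined.

Otherwise there are two such sets, and $0<\lambda<1$. Then $f(s)=f_\lambda(s)$ forces $f_0(s)=f_1(s)$. By (11),
$$\sum_S\mu_S|S|=\log D,\qquad\sum_S\frac{\mu_S}{2(c+\sigma_S)}=\log n .$$
This $2\times2$ system determines $s$, unless the two affine functions $\lambda\mapsto\varphi_\lambda(S)/|S|$ have the same slope. In that case they coincide. Let $\lambda'\le1$ be the largest point at which they equal $\kappa$. Either $\lambda'=1$, or a third set also attains $\kappa(\lambda')$. Both possibilities contradict genericity. ∎

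If the exponents on $H$ are equal and finite, then $\varphi_\lambda(S)/|S|$ strictly decreases with $|S|$. So $\mathbf p$ is generic.

To see that almost every $\mathbf p$ is generic, write
$$\frac{\varphi_\lambda(S)}{|S|}=\xi_S-\lambda c\zeta_S,\qquad \xi_S=\frac{1/2-\sigma_S}{|S|},\qquad \zeta_S=\frac1{2|S|(c+\sigma_S)} .$$
Fix positive $(\theta_j)_{j\in H}$ for which the $\sigma_S$ are distinct and the $\xi_S$ are distinct. This excludes finitely many hyperplanes. A tie at $\lambda=1$, or a triple tie at any $\lambda$, implies respectively
$$\xi_S-\xi_{S'}=c(\zeta_S-\zeta_{S'})\qquad\text{or}\qquad(\xi_S-\xi_{S'})(\zeta_S-\zeta_{S''})=(\xi_S-\xi_{S''})(\zeta_S-\zeta_{S'}).$$
These are equations between rational functions of $c$. In each, only the right side has a pole at $c=-\sigma_{S'}$. So only finitely many values of $c$ are excluded.

### 6.4 The lower bound

A *slice* is the set of entries with a given value of $e_0$.

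**Lemma 8.** Let $n,D\ge1$ be integers. Let $T$ be a unimodular form in the variables $0,\dots,h$, of any dimensions, having $n$ slices with at least $D$ entries each. Then $\|T\|\gtrsim\Psi(n,D)/\log(2D)$. The logarithm can be omitted if $\mathbf p$ is generic, or if $p_j=\infty$ for all $j\in H$.

*Proof.* Let $\Gamma$ consist of exactly $D$ entries from each of these slices. For $j\in H$, let $d_j(e)$ be as in (2). Let $d_j^0(e)$ count the $e'\in\Gamma$ with $e'_0=e_0$ and $e'_j=e_j$. Put
$$u_j(e)=D/d_j^0(e),\qquad v_j(e)=n\,d_j^0(e)/d_j(e).$$
Regard these as random variables, with $e$ uniform on $\Gamma$.

In each slice, $\sum_e\prod_ju_j(e)^{-1}\le1$ and $\sum_ed_j(e)/d_j^0(e)\le nD$. Hence $\mathbb E\prod_ju_j^{-1}\le1/D$ and $\mathbb Ev_j^{-1}\le1$. By Markov's inequality, the event
$$G=\Big\{\prod_ju_j\ge D/4\ \text{ and }\ 4hv_j\ge1\text{ for all }j\in H\Big\}$$
has probability at least $\frac12$.

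*Step 1: sampling slices.* For $j\in H$ and $t\in[n]$, put
$$Z_{j,t}=\frac{\sqrt{Du_j}\;t^\gamma}{\sqrt{1+t/v_j}}\prod_{l\in H}\big(u_l\min\{t,v_l\}\big)^{-\theta_l},\qquad 
Z_*=\sqrt D\,n^\gamma\prod_{l\in H}(u_lv_l)^{-\theta_l}.$$
We claim that
$$\mathbb EZ_{j,t}\lesssim\|T\|,\qquad\mathbb EZ_*\lesssim\|T\|.\tag{15}$$

Let $\nu_l$ be the $l$-th marginal of the uniform measure on $\Gamma$. Then $\nu_l(e_l)=1/(u_lv_l)$. The second bound in (15) is (2) with $j=0$, $x_l=\nu_l^{\theta_l}$, and $x_0=n^{-\theta_*}$ on the $n$ slices.

For the first bound, choose a uniformly random set $I$ of $t$ slices. Let $\Gamma_I$ be their union, and let $\omega_l$ be the marginals of the uniform measure on $\Gamma_I$. Apply (2) to $\Gamma_I$, with
$$x_0=t^{-\theta_*}\mathbf 1_I,\qquad x_l=(\omega_l+\nu_l)^{\theta_l}.$$
These vectors have norms at most $2$. For $e\in\Gamma_I$ we have $\omega_l(e_l)\ge1/(tu_l)$, and therefore $x_l(e_l)\ge(u_l\min\{t,v_l\})^{-\theta_l}$.

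A fixed $e\in\Gamma$ lies in $\Gamma_I$ with probability $t/n$. Given that it does, the expected number of $e'\in\Gamma_I$ with $e'_j=e_j$ is at most
$$d_j^0(e)+\frac tn\,d_j(e)=\frac D{u_j}\Big(1+\frac t{v_j}\Big).$$
Average (2) over $I$ and use the convexity of $y\mapsto y^{-1/2}$. Since $|\Gamma|=nD$, this gives the first bound in (15).

*Step 2: one of these variables is large.* Fix $e\in G$, and put
$$s=s(e)=(\log u_j(e))_{j\in H}\in[0,\log D]^h .$$
Use the ordering and the numbers $\tau_j$ attached to $s$ in §6.1. Let $j$ be the first index with $4hv_j\ge\exp\tau_j$, and let $j=h+1$ if there is none.

If $j\le h$, let $Z=Z_{j,t}(e)$, where $t$ is the power of two with $t\le\exp\tau_j<2t$. Note that $t/v_j\le4h$. If $j=h+1$, let $Z=Z_*(e)$. Since $v_l\le\exp\tau_l$ for $l<j$, in both cases
$$\log Z\ge\frac12\log D-\sum_l\theta_ls_l+\frac{s_j}2+g_{j-1}\tau_j-\sum_{l<j}\theta_l\tau_l-O(1).$$

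If $\tau_1=0$, then $j=1$, because $e\in G$. If $\tau_1>0$, then $\tau_{l+1}-\tau_l=w_l$ for every $l$. Either way,
$$\frac{s_j}2+g_{j-1}\tau_j-\sum_{l<j}\theta_l\tau_l
=\frac{s_j}2+c\tau_1+\sum_{l<j}g_l(\tau_{l+1}-\tau_l)=\frac{s_1}2+c\tau_1 .$$
By (11), $Z\gtrsim\sqrt D\exp f(s(e))$.

For each of the $h!$ orderings, the $\tau_j$ are $O(1)$-Lipschitz functions of $s$. So, as $s(e)$ ranges over a set $\Omega$, only $O(1+\operatorname{diam}\Omega)$ of the variables in (15) are selected. Therefore
$$\sqrt D\;\mathbb E\big[\mathbf 1_G\,\mathbf 1_{s(e)\in\Omega}\exp f(s(e))\big]\lesssim(1+\operatorname{diam}\Omega)\,\|T\|.\tag{16}$$

*Step 3: conclusion.* Let $O$ be the set of minimizers of $f$ on $\Pi$. It is defined by linear inequalities whose matrix depends only on $\mathbf p$. By (T5), there is $\eta=\eta(\mathbf p)>0$ such that
$$f(s)\ge\min_\Pi f+\eta\operatorname{dist}(s,O)\qquad(s\in\Pi).$$
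For $e\in G$, the point $s(e)$ is within distance $\log4$ of $\Pi$. Since $f$ is $O(1)$-Lipschitz, (10) gives
$$\sqrt D\exp f(s(e))\gtrsim\Psi(n,D)\exp\big(\eta\operatorname{dist}(s(e),O)\big).$$
Taking $\Omega=[0,\log D]^h$ in (16) proves the general bound.

If $\mathbf p$ is generic, then $O$ is a single point by Lemma 7. Apply (16) to the shells $R\le\operatorname{dist}(s,O)<R+1$, and sum over the integers $R\ge0$:
$$\frac12\le\mathbb P(G)\lesssim\frac{\|T\|}{\Psi(n,D)}\sum_{R\ge0}(1+R)\exp(-\eta R)\lesssim\frac{\|T\|}{\Psi(n,D)} .$$

Finally, if $p_j=\infty$ for all $j\in H$, then $\Psi=\max\{D^{(h+1)/(2h)},\sqrt D\,n^c\}$. The first term is $\lesssim\|T\|$ by Lemma 4 applied to a slice. The second equals $Z_*$, so (15) applies. ∎

To finish the proof of Theorem 2, take any unimodular form with at least $N$ entries. It has a section in the variables $0,\dots,h$ with at least $nD$ entries. Let $D_1\ge\dots\ge D_n$ be the sizes of the slices of this section.

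Fix $a$ with $2c<a<1$. Since $\sum_{i\le n}(n/i)^a\le n/(1-a)$, some $i$ satisfies
$$D_i\ge D':=\lceil(1-a)D(n/i)^a\rceil .$$
Apply Lemma 8 with $(i,D')$ in place of $(n,D)$. Since $\kappa\ge0$,
$$\Psi(i,D')\gtrsim(n/i)^{a/2-c}\,\Psi(n,D),\qquad\log(2D')\lesssim\log(2D)\,(1+\log(n/i)).$$
As $a/2>c$, both lower bounds in Theorem 2 follow. ∎

## 7. Proof of Theorem 3

**Upper bounds.** Let $T$ be the symmetric $m$-linear form associated with $P$, with coefficients $b_e$. By polarization, $\|T\|\asymp\|P\|_p$, and corresponding coefficients of $T$ and $P$ differ by a factor of at most $m!$.

Let $w\ge0$ with $\sum_iw(i)\le1$, and put $w_e=\prod_jw(e_j)$. We claim that, for each point $(x,y)$ in (1),
$$\big\|(b_e\,w_e^{y/m})_e\big\|_{1/x}\lesssim\|T\|.\tag{17}$$

At $(0,0)$ this is trivial.

At the third point, $y/m=\frac1p-\frac1{2m}$. Multiplication by $w^{y/m}$ is a contraction from $\ell_{2m}$ to $\ell_p$, so (17) follows from (T6) on $\ell_{2m}$. This is the transfer argument of [1].

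At the second point, observe that $w_e^{(m-k)/m}$ is the geometric mean of the products $\prod_{j\in Q}w(e_j)$ over all $Q\subset[m]$ with $|Q|=m-k$. Hence
$$\sum_e|b_e|^{1/x_0}w_e^{(m-k)/m}
\le\sum_{|Q|=m-k}\ \sum_{i\in[n]^Q}\Big(\prod_{j\in Q}w(i_j)\Big)\sum_{e:\ e_Q=i}|b_e|^{1/x_0}\lesssim\|T\|^{1/x_0}.$$
Here we applied (T6) to each $k$-linear section, which is allowed because $k<p\le2k$. This proves (17) at the second point.

By Hölder's inequality, (17) extends to all convex combinations of the three points. In particular it holds at $(1/q,\beta(1/q))$.

For $q<\infty$, take $t=m/\beta(1/q)$ and $w=|u|^t$ with $\|u\|_t=1$. This proves sufficiency in (ii) for this $t$, and hence for every smaller $t$. The case $q=\infty$ is immediate. Taking $u=(1,\dots,1)$ gives the upper bound in (i).

**Lower bounds.** Let $\alpha(d)=\max(xd-y)$, where $(x,y)$ runs over the points (1). By Theorem 1(a), $K(n,n^d)\asymp n^{\alpha(d)}$ for $0\le d\le m$. By convex duality,
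$$\beta(x)=\max_{d\in\mathbb R}\,(xd-\alpha(d))\qquad(0\le x\le\tfrac12).$$
For $d\le0$ we have $\alpha(d)=0$. At $d=m$, (T2) shows that the third point attains the maximum defining $\alpha$. So $\alpha$ has slope $\frac12$ for $d\ge m$. The maximum defining $\beta(1/q)$ is therefore attained at some $d\in[0,m]$.

Take a sign form with at least $n^d$ entries and norm $\lesssim n^{\alpha(d)}$. As in [1], place its variables in $m$ disjoint blocks of $\mathbb C^{mn}$. The resulting polynomial has at least $n^d$ unimodular coefficients and norm $\lesssim n^{\alpha(d)}$. Thus $\mathfrak A^m_{p,q}(mn)\gtrsim n^{\beta(1/q)}$. Since $\mathfrak A^m_{p,q}$ is nondecreasing, (i) follows.

Finally, the weighted inequality with $u=(1,\dots,1)$ implies $\mathfrak A^m_{p,q}(n)\le Cn^{m/t}$. By (i), this forces $1/t\ge\beta(1/q)/m$. ∎

**Remark.** For $p\le2$, Theorem 1 gives $K(n,n^{m-1})\lesssim1$. The same block construction then shows that the upper bound $\mathfrak A^m_{p,q}(n)\lesssim n^{(m-1)/q}$, proved for $q\ge p'$ in [5, Theorem 2.1(E)], is sharp up to a constant. Together with Theorem 3 and the other cases of that theorem, this determines the order of $\mathfrak A^m_{p,q}(n)$ for all $p$ and $q$.
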